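\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\FM}{\mathrm{FM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A coarse Wagner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a graph with no fat $K_5$-minor can be cut, along unions of at most three bounded balls, into coarse copies of the Wagner graph and pieces with no fat $K_5$- or $K_{3,3}$-minor. We prove the analogous theorem for $K_{3,3}$. It follows that the $K_{3,3}$ case of the fat minor conjecture of Georgakopoulos and Papasoglu is equivalent to their coarse Kuratowski conjecture, and that either implies the $K_5$ case.
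\end{abstract}

\maketitle

\section{Introduction}

Fat minors were proposed by Georgakopoulos and Papasoglu \cite{GP} as a way of doing graph minor theory at a large scale. One of the main hopes is that they detect planarity. For finitely presented groups they do: MacManus \cite{Mac} proved that such a group excludes an asymptotic minor exactly when it is virtually planar. His proof starts by cutting the group along finite subgroups, using Dunwoody's accessibility theorem. The subject of this paper is the corresponding first step for graphs with no symmetry at all.

For a finite set $\cH$ of graphs, consider the following statement.
\begin{quote}
$\FM(\cH)$: for every $K$ there is $M$ such that every finite connected graph with no $K$-fat minor in $\cH$ is $M$-quasi-isometric to a graph with no minor in $\cH$.
\end{quote}
The \emph{fat minor conjecture} of \cite{GP} predicted that this always holds. It holds for $K_3$ \cite{Man,GP}, for $K_{2,3}$ \cite{CDNRV,FP} and for $K_4$ \cite{AJKW}. It is false in general \cite{DHIM}, and Albrechtsen, Distel and Georgakopoulos \cite{ADG} showed that it fails for the octahedron and for every $K_n$ with $n\ge 6$. Thus $K_5$ is the one complete graph left undecided by these results. The statement $\FM(K_5,K_{3,3})$ is the \emph{coarse Kuratowski conjecture} of \cite{GP}, in its uniform form for finite graphs. Evidence for it includes the theorem that string graphs are quasi-isometric to planar graphs \cite{Dav,CCTZ}.

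In classical graph theory one passes from planar graphs to $K_5$-minor-free and $K_{3,3}$-minor-free graphs through the structure theorems of Wagner \cite{Wag} and Hall \cite{Hall}. The first class consists of the clique-sums, of order at most three, of planar graphs and the \emph{Wagner graph} $V_8$, an $8$-cycle with opposite vertices joined. The second consists of the clique-sums, of order at most two, of planar graphs and $K_5$. It is not clear that these theorems should survive at a large scale, since Menger's theorem does not, already for three paths \cite{NSS}. Our main result is that they do.

The terms in the statement are defined in Section~\ref{sec:dec}. Roughly, a $(q,T)$-decomposition is a tree-decomposition whose adhesion sets are covered by $q$ balls of radius $T$. In an $\ell$-torso the parts of the graph which were cut off are replaced by long paths and claws. The bag of a $J$-node consists of bounded sets, arranged like the vertices of $J$.

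\begin{alphtheorem}\label{thm:A}
For every $K$ there are $T$ and $L$ such that the following hold for every $\ell\ge L$ and every finite connected graph $G$.
\begin{enumerate}
\item[(i)] If $G$ has no $K$-fat $K_5$-minor, then it has a $(2,T)$-decomposition in which every node is a $V_8$-node or has an $\ell$-torso with no $L$-fat $K_5$- or $V_8$-minor.
\item[(ii)] If $G$ has no $K$-fat $K_5$- or $V_8$-minor, then it has a $(3,T)$-decomposition whose $\ell$-torsos have no $L$-fat $K_5$- or $K_{3,3}$-minor.
\item[(iii)] If $G$ has no $K$-fat $K_{3,3}$-minor, then it has a $(2,T)$-decomposition in which every node is a $K_5$-node or has an $\ell$-torso with no $L$-fat $K_5$- or $K_{3,3}$-minor.
\end{enumerate}
The torsos in question are connected.
\end{alphtheorem}

Quasi-isometric models of the torsos can be glued together without accumulating distortion, and this gives the following.

\begin{alphtheorem}\label{thm:B}
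The coarse Kuratowski conjecture is equivalent to the fat minor conjecture for $K_{3,3}$. Each of them implies the fat minor conjecture for $K_5$.
\end{alphtheorem}

We do not prove the coarse Kuratowski conjecture here, so we do not obtain $\FM(K_5)$ or $\FM(K_{3,3})$ outright. Theorem~\ref{thm:A} is unconditional. Theorem~\ref{thm:B} says that planarity is the only thing that can go wrong in either case. In particular, the coarse Kuratowski conjecture would imply that $\FM(K_n)$ holds exactly when $n\le5$.

\subsection*{Outline}
The proof has three parts.
\begin{enumerate}
\item In Section~\ref{sec:local} we show that a very fat copy of $K_{3,3}$, $V_8$ or $K_5$, as appropriate, is separated by small balls around its own branch vertices. No form of Menger's theorem is needed.
\item In Section~\ref{sec:main} we cut along these balls. The separations are nested only up to a bounded error, and a single vertex may be close to arbitrarily many of them. Most of the work goes into stopping these errors from adding up.
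\item In Section~\ref{sec:glue} we glue the pieces back together.
\end{enumerate}

\section{Preliminaries}

\subsection{Notation and terminology}
Graphs are finite, and distances are measured between vertices. We write $N_r(X)$ for the closed $r$-neighbourhood of $X$, and $\partial U$ for the set of vertices outside $U$ with a neighbour in $U$. Paths and walks are identified with their vertex sets. A map is an \emph{$M$-quasi-isometry} if its multiplicative, additive and surjectivity constants are at most $M$. The notation $a\ll b$ means that $b$ is chosen sufficiently large in terms of $a$ and of all constants chosen earlier.

A component of $G-N_r(X)$ \emph{touches} $x\in X$ if it has a neighbour in $N_r(x)$. If the points of $X$ are more than $2r'$ apart, where $r'>r$, then any component meeting $N_{r'}(x)$ touches $x$.

\subsection{Decompositions}\label{sec:dec}

\begin{definition}
A \emph{$(q,T)$-decomposition} of $G$ is a tree-decomposition with bags $S_t$, together with a family $\cG_t$ of \emph{gates} for each node $t$. A gate is a non-empty set of at most $q$ vertices of $G$, and repetitions are allowed. For each edge $st$ of the tree we require gates $g\in\cG_s$, $g'\in\cG_t$ and a bijection $y\mapsto y'$ from $g$ to $g'$ such that $d(y,y')\le T$ for all $y$, and
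\[
S_s\cap S_t\subset\bigcup_{y\in g}\bigl(N_T(y)\cap N_T(y')\bigr).
\]

The \emph{$\ell$-torso} at $t$ has the vertices of $S_t$ and of the gates in $\cG_t$ as its \emph{real} vertices. Two of them are adjacent if their distance in $G$ is at most $T$. For each gate of size two we add a path of length $2\ell$ between its elements. For each gate of size three we add a new vertex, its \emph{hub}, joined to each element by a path of length $\ell$.

We call $t$ a \emph{$J$-node} if $V(J)$ can be identified with a set $Y$ of vertices of $G$, pairwise more than $3T$ apart, so that $S_t\subset N_T(Y)$ and each gate in $\cG_t$ is a vertex or an edge of $J$.
\end{definition}

\subsection{Fat minors and ears}
A \emph{$K$-fat model} of $H$ consists of connected branch sets $U_v$ for $v\in V(H)$, and edge paths $P_{uv}$ from $U_u$ to $U_v$ for $uv\in E(H)$. Any two of these sets must be more than $K$ apart, except for $U_v$ and $P_e$ with $v\in e$. A minor of a $K$-fat minor is a $K$-fat minor.

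A model is \emph{$\kappa$-tight} if these distances are at least $\kappa$ and every edge path has length exactly $\kappa$. A $10\kappa$-fat model of $H$ gives a $\kappa$-tight model of the graph obtained by subdividing each edge once. The new branch set $M_{uv}$ is a minimal subpath of $P_{uv}$ from $N_\kappa(U_u)$ to $N_\kappa(U_v)$, joined to $U_u$ and $U_v$ by geodesics. We call $M_{uv}$ the \emph{middle} of the edge. Let $U_v^+$ denote the union of $U_v$ and the edge paths at $v$.

\begin{lemma}[Ear lemma]\label{lem:ear}
Take a $\kappa$-tight model of $H$ and a set $Z\subset V(H)$. Suppose that $H-Z$ has at most $n$ components and that $10^n$ divides $\kappa$. Let $u,v\notin Z$, and let $Q$ be a path from $U_u$ to $U_v$ at distance at least $\kappa$ from $U_z^+$ for all $z\in Z$.

Then for some $j\le n$ there is a $10^{-j}\kappa$-tight model of a supergraph $H^+$ of $H$ such that $u$ and $v$ lie in the same component of $H^+-Z$. Branch sets only grow, and for $w\in V(H)$ the new set $U_w^+$ lies in the $\kappa$-neighbourhood of the old one.
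\end{lemma}

\begin{proof}
Suppose $u$ and $v$ lie in different components of $H-Z$, and put $\delta=\kappa/10$. The parts of the model representing different components are at least $\kappa$ apart. Follow $Q$ from its last vertex within $\delta$ of the part containing $U_u$ until it first comes within $\delta$ of another part. This subpath is at distance $\delta$ from the model. Make it a new branch set, and join its ends to the two parts by geodesics of length $\delta$.

At most one of these geodesics lands on any given edge path. So each old edge path has a subpath of length $\delta$ at distance at least $2\delta$ from its ends and from any landing point. Keep this subpath, and absorb the rest into the two branch sets. The result is $\delta$-tight, and two components of $H-Z$ have been joined. The sets $U_z^+$ with $z\in Z$ have not grown, so we may repeat.
\end{proof}

\subsection{Frames}
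We need models whose branch sets are small balls. A \emph{$(k,s)$-frame} of $H$ consists of \emph{centres} $c_v$ and paths $\pi_{uv}$ from $c_u$ to $c_v$, such that the sets $\pi_e\setminus\bigcup_vN_s(c_v)$ are pairwise more than $k$ apart. It has \emph{spacing} $\Lambda$ if $d(c_v,\pi_e)>\Lambda$ whenever $v\notin e$. A frame with spacing at least $10(s+k)$ gives a $k$-fat model with branch sets $N_{s+1}(c_v)$.

The next lemma, and the shrinking argument which proves it, are adapted from the treatment of subcubic fat minors by Distel, Giocanti, Hodor, Legrand-Duchesne and Micek \cite{Gallai}. We include a proof because we need to know where the centre lies.

\begin{lemma}[Tripod lemma]\label{lem:tripod}
Let $U$ be connected. Let $A_1,A_2,A_3$ be paths, pairwise more than $2k$ apart, each meeting $N_{4k}(U)$ in exactly its last vertex. Then they can be prolonged inside $N_{6k}(U)$ to walks which end at a common vertex $m$ and are pairwise more than $k$ apart outside $N_{10k}(m)$.
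\end{lemma}

\begin{proof}
Choose a smallest non-empty connected $C\subset U$ for which the $A_i$ have prolongations $A_i'$ inside $N_{4k}(U)$, pairwise more than $2k$ apart, each meeting $N_{4k}(C)$ in exactly its last vertex. Let $\gamma_i$ be a geodesic from the end of $A_i'$ to $C$, and put $B_i=A_i'\gamma_i$. If the $B_i$ were pairwise more than $2k$ apart, then $|C|>1$. We could then delete a non-cutvertex of $C$ and truncate the $B_i$, contradicting minimality.

Put $h=d(\cdot,C)$. Let $h_0<4k$ be the largest integer such that two of the sets $B_i\cap\{h\ge h_0\}$ are within $2k$. The initial segments $B_i^+=B_i\cap\{h>h_0\}$ are pairwise more than $2k$ apart. After relabelling, the vertex $m\in\gamma_1$ with $h(m)=h_0$ is within $2k$ of some $p\in B_2$ with $h(p)\ge h_0$. The first walk follows $B_1$ to $m$. The second follows $B_2^+$, moves along $B_2$ to $p$, and takes a geodesic to $m$. The third follows $B_3$, crosses $C$, and climbs $\gamma_1$ to $m$.

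Outside $N_{10k}(m)$ the first two walks lie in $B_1^+$ and $B_2^+$. Suppose that $w$ lies on the third walk and is within $k$ of some $y\in B_1^+\cup B_2^+$. Then $w\notin B_3^+$, so $h(w)\le h_0<h(y)\le h(w)+k$. If $w\in\gamma_3$ then $w$ is within $k$ of $B_3^+$, which is impossible. If $w\in\gamma_1$ then $d(w,m)\le k$. If $w\in C$ then $h(y)\le k$ and $h(p)<3k$, so $d(y,m)\le5k$.
\end{proof}

\begin{lemma}\label{lem:frame}
For every $k$ there is $s\ge 10k$ such that the following holds. Take a $\lambda$-fat model of $H$ in $G$, where $\lambda\ge10s$. Suppose that $H$ is cubic, or that $H=K_5$ and $G$ has no $k$-fat $K_{3,3}$-minor. Then there is a $(k,s)$-frame of $H$ with $c_v\in N_s(U_v)$ and $\pi_{uv}\subset P_{uv}\cup N_s(U_u\cup U_v)$. In particular it has spacing $\lambda-2s$.
\end{lemma}

\begin{proof}
Choose $k\ll k_1$ and put $s=200k_1$. Replace $P_{uv}$ by a minimal subpath between the $100k_1$-neighbourhoods of $U_u$ and $U_v$, its \emph{central part}, extended by geodesics. It is enough to prolong the central parts at each vertex $v$ separately. Apply Lemma~\ref{lem:tripod}, with $k_1$ in place of $k$, to three edges at $v$. This gives a vertex $m$, and finishes the cubic case.

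For $K_5$, replace $U_v$ by $N_{10k_1+1}(m)$. Stop the fourth edge at the end $p$ of its central part, and make $\{p\}$ a branch set. Pass to a tight model of the subdivision, with middles $M_1,\dots,M_4$ on these four edges. Follow a path in $N_{100k_1}(U_v)$ from $p$ until it first meets $N_{20k_1}(m)$. If it stays more than $k$ from $M_1\cup M_2\cup M_3$, then we have four suitable walks to $m$.

Otherwise apply Lemma~\ref{lem:ear}, with $Z$ consisting of the five original vertices and the other six middles. It connects $M_4$ to some $M_i$ with $i\le3$, avoiding the rest of the model. Contracting this connection gives $K_5$ with one vertex split into two vertices of degree three. That graph contains $K_{3,3}$, a contradiction.
\end{proof}

\section{Separating a fat subdivision}\label{sec:local}

Fix $K$. Choose $K\ll k$ with $k$ a power of ten, let $s$ be given by Lemma~\ref{lem:frame}, and choose $s\ll\rho$. In this section all frames are $(k,s)$-frames of spacing at least $10\rho$. Each gives a tight model of the once subdivided graph, with middles $M_e\subset\pi_e$. Any bounded number of applications of Lemma~\ref{lem:ear} to this model will produce $K$-fat minors.

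We use Wagner's theorem in the following form: a graph with no $K_5$- or $V_8$-minor has a tree-decomposition of adhesion at most three with planar torsos \cite{Wag}; see also \cite[\S7.3]{Die}.

\begin{lemma}\label{lem:exact}
Let $F$ have no $K_5$- or $V_8$-minor, and let it contain a subdivision of $K_{3,3}$. Then one side of this $K_{3,3}$ separates the three vertices of the other side from each other in $F$.
\end{lemma}

\begin{proof}
Take a decomposition as above and embed its torsos. By splitting torsos along triangles, we may assume that each adhesion set of size three bounds a face in both adjacent torsos.

Any two disjoint pairs of vertices of $K_{3,3}$ are joined by four internally disjoint paths. So for each edge of the tree, one of the two sides has at most one branch vertex outside the adhesion set. Orient the edge away from that side, and let $t$ be a sink. For each branch vertex outside the bag at $t$, add to the torso a new vertex joined to the adhesion set which cuts it off. This set has size three. The resulting graph contains a subdivision of $K_{3,3}$, so it is not planar. Hence two of these adhesion sets are the same set $Y$.

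Let $u,u'$ be the corresponding branch vertices. Each of the three vertices of $Y$ lies on a subdivided edge at $u$ and on one at $u'$. This forces $u$ and $u'$ to be on the same side of $K_{3,3}$, and $Y$ to be the other side. The remaining branch vertex is separated from both of them by $Y$.
\end{proof}

\begin{proposition}\label{prop:triple}
Suppose $G$ has no $K$-fat $K_5$- or $V_8$-minor. Then every frame of $K_{3,3}$ has a side $X$ such that the other three centres lie in three different components of $G-N_\rho(X)$.
\end{proposition}

\begin{proof}
Let the sides be $A$ and $B$. If both fail, then two centres of $B$ are joined by a path avoiding $N_\rho(A)$, and two centres of $A$ are joined by a path avoiding $N_\rho(B)$. Apply Lemma~\ref{lem:ear} with $Z=A$ and then with $Z=B$. We obtain a $K$-fat minor of $G$ which contradicts Lemma~\ref{lem:exact}.
\end{proof}

\begin{proposition}\label{prop:rigid}
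Suppose that $J=V_8$ and $G$ has no $K$-fat $K_5$-minor, or that $J=K_5$ and $G$ has no $K$-fat $K_{3,3}$-minor. Let $X$ be the set of centres of a frame of $J$. Then for each component $C$ of $G-N_\rho(X)$ there is an edge $e$ such that $C$ touches only ends of $e$, and meets no $M_f$ with $f\ne e$.
\end{proposition}

\begin{proof}
Add to a subdivision of $J$ a path whose ends do not lie on a common closed edge. The result has the excluded minor. Indeed, for $V_8$ it contracts onto $V_8$ with an extra edge, and $V_8$ is edge-maximal without a $K_5$-minor. For $K_5$ it contracts onto $K_5$ with one edge subdivided and the new vertex joined to a third vertex, and this contains $K_{3,3}$.

Put $\rho_0=\lfloor\rho/2\rfloor$. By Lemma~\ref{lem:ear} with $Z=\{x,y\}$, the set $N_{\rho_0}(\{x,y\})$ separates $M_{xy}$ from all other middles and centres. Similarly, taking $Z=X\setminus\{x,y\}$ shows that no component of $G-N_{\rho_0}(X)$ touches two non-adjacent centres $x,y$. As $V_8$ has no triangles, this settles that case.

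For $K_5$ it remains to exclude a component $C$ which touches three centres. The component of $G-N_{\rho_0}(X)$ containing $C$ meets no middle. Take as branch sets $C$ and the balls of radius $\lfloor3\rho/4\rfloor$ about the centres. Join them by subpaths of the middles and by three geodesics from $C$. This is a $K$-fat model of $K_5$ with an extra vertex of degree three, which contains $K_{3,3}$.
\end{proof}

\section{Building the decomposition}\label{sec:main}

We prove the three parts of Theorem~\ref{thm:A} together. Put $(q,J)=(2,V_8)$ in part (i), $(q,J)=(3,K_{3,3})$ in part (ii), and $(q,J)=(2,K_5)$ in part (iii). Let $\cH$ be the set of graphs excluded from $G$. Choose constants
\[
K\ll k\ll s\ll\rho\ll\theta\ll T\ll R\ll\Lambda\ll L\le\ell .
\]
We construct a $(q,100T)$-decomposition, so real vertices of a torso are adjacent when they are within $100T$.

\subsection{Idea of proof}
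We work down the tree. At each node we are given a \emph{region} of $G$ whose boundary is close to at most $q$ \emph{anchors}. While the current torso contains a fat copy of $J$, we lift it to $G$, separate it using Section~\ref{sec:local}, and remove a \emph{lobe}. The components of what has been removed become the regions of the children.

Each separation is found in $G$ itself, so its radius does not depend on the earlier steps. Lemma~\ref{lem:notdeep} shows that it is never deep inside an earlier lobe. It may, however, be close to an anchor. In that case we reuse the anchor, and the \emph{tethers} defined below ensure that doing so repeatedly does not increase the error.

\subsection{Junctions and regions}
A $(k,s)$-frame of $J$ in $G$ with spacing $\Lambda/4$ determines a \emph{junction}, that is, a set $X$ of centres together with \emph{arms}.
\begin{itemize}
\item If $q=3$, then $X$ is a side given by Proposition~\ref{prop:triple}. From each other centre $b$, follow each of the three edges until it first meets $N_{2T}(X)$, and then take a geodesic to $X$. These three \emph{legs} form an arm with centre $b$.
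\item If $q=2$, then $X$ is the set of all centres. The arm for an edge $xy$ is a minimal subpath of $M_{xy}$ from $N_{2T}(x)$ to $N_{2T}(y)$, extended by geodesics to $x$ and $y$.
\end{itemize}
The \emph{core} of an arm is the part before the geodesics are added. The \emph{ends} of an arm are its points in $X$. For $\rho\le\tau\le\theta$, each arm meets exactly one component of $G-N_\tau(X)$, and different arms meet different components. The legs, or the arms when $q=2$, still have spacing $\Lambda/5$. Two legs of one arm are more than $k$ apart outside $N_s(b)$.

\begin{definition}[Link]
Let $g$ be a set of two or three vertices, and let $U$ be a set with $\partial U\subset N_{5T}(g)$. If $|g|=2$, a \emph{link for $g$ through $U$} is a walk between the two vertices inside $U\cup N_{3T}(g)$. If $|g|=3$, it consists of a centre $o_g\in U$ and walks $L_y\subset U\cup N_{3T}(y)$ from $o_g$ to each $y\in g$. These walks must be pairwise more than $k$ apart outside $N_s(o_g)$, and $L_y$ must be more than $\Lambda/2$ from $\partial U\setminus N_{5T}(y)$.
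\end{definition}

The points of $g$ will always be more than $\Lambda/6$ apart. So $o_g$ is more than $\Lambda/2$ from $\partial U$.

\begin{definition}[Tethering]
Let $Z,\cA\subset V(G)$ with $|Z|\le3$. A \emph{tethering of $Z$ relative to $\cA$} consists of a vertex $o$ and, for each $z\in Z$, a walk $Q_z$ from $z$ to $o$ and a \emph{rank} $n(z)\in\{1,2,3\}$, such that
\[
\cA\cap N_\rho(Q_z)\subset N_{\sigma(z)}(z),\qquad\text{where }\sigma(z)=2\theta+5\rho\,n(z).
\]
At most one point may have rank $3$, and at most two may have rank at least $2$.
\end{definition}

Tetherings pass to subsets of $Z$ and of $\cA$. A single point has a trivial tethering of rank $1$, and we always use that one when $|Z|=1$.

\begin{definition}[Region]
A \emph{region} is a connected set $D$, with a set $Z$ of at most $q$ \emph{anchors} and the following data.
\begin{enumerate}
\item[(R1)] The anchors are more than $\Lambda/6$ apart. Each is within $T$ of $\partial D$, and $\partial D\subset N_T(Z)$. Vertices of $\partial D$ within $T$ of different anchors are more than $\Lambda$ apart.
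\item[(R2)] There is a list of \emph{ancestors} $(X^0,E)$. Here $X^0$ is the set of ends of an arm of some junction, and $E$ is a component of $G-N_\rho(X^0)$ containing $D\cup\partial D$. The \emph{allowed set} $\cA$ is the intersection of the sets $E\cup N_{2\rho}(X^0)$ over all ancestors.
\item[(R3)] The set $Z$ is tethered relative to $\cA$.
\item[(R4)] If $|Z|\ge2$, then $Z$ has a link through $U_Z=V(G)\setminus(D\cup\partial D)$. If $|Z|=3$, then $o_Z\notin\cA$.
\end{enumerate}
\end{definition}

The first region is $V(G)$, with no anchors and no ancestors.

\subsection{Choosing a lobe}
Fix a region and a junction $X\subset\cA$. Call an anchor $z$ \emph{near} if $d(z,X)\le\sigma(z)+2\rho$, and \emph{far} otherwise. A near anchor is within $3\theta$ of a unique point of $X$, and different anchors are near different points. The tether of a far anchor avoids $N_\rho(X)$. So all far anchors lie in the component of $G-N_\rho(X)$ containing $o$.

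\begin{lemma}\label{lem:lobe}
Suppose that $q=3$ or that some anchor is far. Then we can choose a \emph{root arm} with set of ends $X^0$, a radius $\tau\in\{\rho,\theta\}$, and a set $Y$ obtained from $X^0$ by replacing some points by their near anchors, such that the following holds. Let the \emph{lobe} $W$ be the union of the components of $G-N_\tau(X^0)$ which contain the cores of the other arms. Then:
\begin{enumerate}
\item[(a)] every anchor not in $Y$ lies outside $W\cup N_{2\theta}(X^0)$;
\item[(b)] for each component $E$ of $G-N_\rho(X^0)$ meeting $W$, the set $Y$ can be tethered relative to $\cA\cap(E\cup N_{2\rho}(X^0))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root arm will be disjoint from each such $E$. We use the following observation: a vertex of $E\cup N_{2\rho}(X^0)$ which is within $\rho$ of a vertex outside $E$ lies in $N_{2\rho}(X^0)$. It justifies two ways of tethering $Y$.

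To \emph{restart}, move $o$ to the core of the root arm, choosing its centre if $q=3$. Join each $y\in Y$ by a geodesic to its point of $X^0$, and then along the root arm to $o$. Unreplaced points of $X^0$, and anchors within $2\theta$ of $X^0$, receive rank $1$. Any other anchor in $Y$ has its rank increased by one.

To \emph{continue}, keep $o$ and the tethers of the anchors in $Y$. Each unreplaced $x\in X^0$ needs a walk to a far anchor $z_0$ which avoids $E$ and $N_\theta(X^0\setminus\{x\})$. Follow this walk and then $Q_{z_0}$, and give $x$ rank $1$. This is a valid tether because $Q_{z_0}$ avoids $E$, and $N_{\sigma(z_0)}(z_0)$ misses $N_{2\rho}(X^0)$.

\smallskip
\emph{Suppose $q=3$.} If some far anchor lies in the same component of $G-N_\theta(X)$ as the core of an arm, make that arm the root and put $\tau=\rho$. Place all near anchors in $Y$, and continue along the legs of the root arm.

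Otherwise put $\tau=\theta$ and restart. Let $z_1$ be a near anchor of largest rank, if there is one, and place all other near anchors in $Y$. If $d(z_1,X)\le2\theta$, place $z_1$ in $Y$ as well. If not, leave it out, and choose the root arm so that $z_1\notin W$. Only the ranks of near anchors other than $z_1$ increase. There are at most two of these, neither has rank $3$, and at most one has rank $2$. So the condition on ranks is preserved.

\smallskip
\emph{Suppose $q=2$.} Let $z_0$ be a far anchor and let $C$ be its component in $G-N_\rho(X)$. Let $xy$ be the edge given for $C$ by Proposition~\ref{prop:rigid}. If no anchor is near, make $xy$ the root, put $\tau=\rho$, and restart.

Otherwise the second anchor $z$ is near. Following $Q_z$ back from $o$ shows that $C$ touches the point of $X$ near $z$, so we may assume that this point is $x$. If $z_0$ can be joined to $y$ avoiding $N_\theta(x)$, then this can be done within $C\cup N_\rho(y)$. In that case make $xy$ the root, put $\tau=\rho$ and $Y=\{z,y\}$, and continue.

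In the remaining case $N_\theta(x)$ separates $z_0$ from all other centres. Put $\tau=\theta$ and restart, with an edge at $x$ as the root. If $d(z,x)\le2\theta$, use any such edge and place $z$ in $Y$. If not, the component of $z$ in $G-N_\theta(X)$ touches $x$, and touches only the ends of one edge. Use that edge, and put $Y=X^0$.
\end{proof}

For such a lobe we have
\begin{equation}\label{eq:bdry}
\partial D\cap W\subset N_T(Y).
\end{equation}
Indeed, let $v\in W$ be within $T$ of an anchor $z\notin Y$. By (a), a geodesic from $z$ to $v$ meets $N_\tau(x)$ for some $x\in X^0$, and
\begin{equation}\label{eq:closer}
d(v,x)\le d(v,z)-d(z,x)+2\tau<d(v,z).
\end{equation}
No other anchor is near $x$, so $x\in Y$.

\subsection{The current torso}
Suppose that in our region we have found junctions $X_1,\dots,X_m\subset\cA$, with data $X_i^0,\tau_i,Y_i,W_i$ from Lemma~\ref{lem:lobe}. Put
\[
\Delta_i=(W_i\cap D)\setminus N_T(Y_i),\qquad \Delta=\bigcup_i\Delta_i,\qquad S=(D\setminus\Delta)\cup\partial D .
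\]
By \eqref{eq:bdry} we have $S\cap W_i\subset N_T(Y_i)$. Let $S_i\supset S$ be the set $S$ as it was just before $X_i$ was found. We maintain three conditions.
\begin{enumerate}
\item[(L1)] If $j<i$, then $X_i\cap W_j\subset N_{2\theta}(X_j^0)$.
\item[(L2)] For distinct $x,x'\in X_i$, every vertex of $S_i\cap N_{10T}(x)$ is more than $\Lambda$ from $S_i\cap N_{10T}(x')$. If $q=3$, it is also more than $\Lambda/2$ from $N_{10T}(x')$ and from the legs ending at $x'$.
\item[(L3)] If $q=3$, then the core of some non-root arm of $X_i$ lies in $\Delta_i$.
\end{enumerate}

\begin{lemma}\label{lem:comp}
Let $U$ be a component of $\Delta$, and let $i$ be the largest index such that $U$ meets $\Delta_i$. Then $U\cup\partial U\subset W_i$, the set $U$ avoids $N_{T/2}(X_i^0)$, and $\partial U\subset S\cap N_T(Y_i)$.
\end{lemma}

\begin{proof}
If $v\in\Delta_j$, then $N_{2T/3}(v)\subset W_j\setminus N_{2\theta}(X_j^0)$. By (L1), $U$ therefore avoids $N_{T/2}(X_i^0)$. The connected set $U\cup\partial U$ meets $W_i$, and so lies in it. Finally, $\partial U\subset S\cap W_i\subset N_T(Y_i)$.
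\end{proof}

Let $Z(U)$ be the set of points of $Y_i$ within $T$ of $\partial U$. Call two triples \emph{parallel} if some bijection between them moves points by at most $50T$. Start from the family consisting of $Z$, if it is non-empty, and all the sets $Z(U)$. Keep all its members of size at most two, and a maximal pairwise non-parallel subfamily of its triples, including $Z$ if $|Z|=3$. These are the current gates. Let $P$ be the $\ell$-torso with bag $S$ and these gates. It is connected, since any excursion of a path of $G$ away from $S$ can be replaced by a passage through a gate.

Each gate $g$ of size at least two has a link through a union $U_g$ of components of $G-S$, and these sets are pairwise disjoint. For $g=Z$ this is (R4). For a pair $g=Z(U)$, take $U_g=U$.

Now let $g=Z(U)=Y_i$ be a triple. Take the arm given by (L3), prolong its legs to $Y_i$, and let $U_g$ be the component of $\Delta$ containing its core. Each $y\in g$ is within $T$ of $S$, so $\partial U_g$ meets $N_{3T}(y)$. By Lemma~\ref{lem:comp}, $Z(U_g)$ is a triple whose points are within $4T$ of those of $g$. Hence $\partial U_g\subset N_{5T}(g)$, and non-parallel triples have different sets $U_g$. By (L2) we have a link.

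A \emph{segment} of $P$ is an edge between real vertices, the path attached to a gate of size two, or a path from a hub to a real vertex. Its \emph{lift} is, respectively, a geodesic of $G$, the link, or the walk $L_y$. A hub lifts to $o_g$, and a real vertex lifts to itself. We count real vertices as degenerate segments.

\begin{lemma}\label{lem:dist}
\begin{enumerate}
\item[(a)] If $u,v\in S$ and $d(u,v)\le\Lambda$, then $d_P(u,v)\le d(u,v)$.
\item[(b)] If $v\in S$ is within $\Lambda/2$ of the lift of a segment, then $v$ is within $P$-distance $2\Lambda$ of a real end of that segment.
\item[(c)] Take two segments which are not attached to the same gate. Suppose that points $w,w'$ of their lifts are within $c\le1000T$. Then $w,w'$ are within $c+110T$ of real ends $p,p'$ of the respective segments, and $d_P(p,p')\le4000T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider an excursion of a geodesic away from $S$. Its ends lie in $\partial D$, or in $\partial U$ for a component $U$ of $\Delta$. By (R1), or by (L2) and Lemma~\ref{lem:comp}, they are within $T$ of the same point. So they are equal or adjacent in $P$.

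Every real vertex is within $T$ of $S$. A point of a lift which is more than $100T$ from the real ends of its segment lies in some $U_g$. Any vertex of $\partial U_g$ within $\Lambda/2$ of that lift is within $5T$ of a real end of the segment, by the definition of a link. Now (b) follows from (a).

For (c), suppose $w\in U_g$. Then $w'$ is either outside $U_g$ or within $101T$ of $S$. So $w$ is within $c+101T$ of $\partial U_g$, and hence within $c+106T$ of a real end. The same applies to $w'$, and (a) bounds $d_P(p,p')$.
\end{proof}

\begin{lemma}\label{lem:lift}
The torso $P$ has no $10^4T$-fat minor in $\cH$.
\end{lemma}

\begin{proof}
Take such a model, with no superfluous vertices. The graphs in $\cH$ have minimum degree at least three. So the interior of a segment which is used either lies in one branch set, or meets exactly one edge path. In the second case, assign the whole segment to that edge path. The branch sets and edge paths are now unions of segments and hubs, and an edge path has gained no real vertices other than its ends. If two of these sets use the same gate, then its hub lies in a branch set, and each of the two is that branch set or an edge path incident with it.

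Let $U_v'$ be the $200T$-neighbourhood of the lift of $U_v$. By Lemma~\ref{lem:dist}(c), and because $o_g$ is far from $\partial U_g$, the set $U_v'$ is more than $k$ from the other such sets and from the lifts of non-incident edges. Suppose the lifts of two edges come within $k$. By Lemma~\ref{lem:dist}(c) and the definition of a link, this happens within $112T$ of the lift of a common end. So trimming the lifted edges at the sets $U_v'$ gives a $k$-fat model in $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:liftframe}
If $P$ has an $L$-fat $J$-minor, then $G$ has a junction $X$ with the following properties. Each centre of its frame either lies within $R$ of $S$, or is $o_g$ for a gate $g$ of size three. If no point of $X$ is of the second kind, then $X$ satisfies \textup{(L2)} with respect to $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:frame}, $P$ contains a $(10^4T,s')$-frame of $J$ with spacing $L/2$, where $s'\ll R$. When $J=K_5$ we use Lemma~\ref{lem:lift} to check the hypothesis. Each centre is within $s'+1$ of a vertex of degree at least three. After enlarging $s'$ we may assume that the centres are real vertices or hubs, and that the edges are paths which traverse whole segments. Two edges use the same gate only if its hub is their common centre.

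Lift this frame. The lifts of two edges at a hub are more than $k$ apart outside $N_s(o_g)$. Apart from this, by Lemma~\ref{lem:dist}(c), two lifts come within $T$ only in the $R/2$-ball about a common real centre. Use these balls as branch sets. Apply Lemma~\ref{lem:tripod} at each real centre if $q=3$, and Lemma~\ref{lem:frame} if $q=2$. We obtain a $(k,s)$-frame in $G$. It differs from the lift only within $2R/3$ of the real centres.

Let $v\in S$ be within $2R$ of a real centre $c$. By Lemma~\ref{lem:dist}(a), $v$ is within $P$-distance $3R$ of $c$. As $\Lambda\ll L$, parts (a) and (b) of that lemma give the following:
\begin{itemize}
\item $v$ is more than $\Lambda$ from every vertex of $S$ within $2R$ of another real centre;
\item $v$ is more than $\Lambda/2$ from the $2R$-ball about any other real centre;
\item $v$ is more than $\Lambda/2$ from the lifts of all edges not incident with $c$.
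\end{itemize}
A centre $o_g$ is more than $\Lambda/2$ from $\partial U_g$, whereas the edges not incident with it stay within $2R$ of the complement of $U_g$. So the frame has spacing $\Lambda/4$, and the assertion about (L2) follows.
\end{proof}

\subsection{New junctions are not deep}
Let $X$ be a junction given by Lemma~\ref{lem:liftframe}. A \emph{test set} is one of the following:
\begin{itemize}
\item a lobe $W=W_i$, with its set $X^0=X_i^0$ and its radius $\tau=\tau_i$;
\item the set $W=V(G)\setminus(E\cup N_\rho(X^0))$ for an ancestor $(X^0,E)$, with $\tau=\rho$.
\end{itemize}
In both cases $W$ is a union of components of $G-N_\tau(X^0)$, and $S\cap W\subset N_{2T}(X^0)$. If $q=3$, then $W$ contains the cores of at least two arms of the junction $X^0$.

\begin{lemma}\label{lem:one}
Let $q=3$, and let $W$ be a test set. At most one centre of the new frame lies in $W$ at distance at least $\Lambda/10$ from $X^0$.
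\end{lemma}

\begin{proof}
Such a centre is not within $R$ of $S$, so it is $o_g$ for some gate $g$. For an ancestor this forces $g=Z$, as every other $o_g$ lies in $D\subset E$.

Let $W$ be a lobe, and suppose there are two such centres $o_g$ and $o_{g'}$. Each walk $L_y$ of their links ends within $T$ of $S$, so it meets $N_{3T}(x)$ for some $x\in X^0$. Call $x$ \emph{dead} if $N_{10T}(x)$ misses $S$. If $x$ is dead, then $N_{10T}(x)$ lies in the set $U_g$ or $U_{g'}$ through which the link passes. If $x$ is not dead, then the definition of a link gives $d(x,y)\le21T$.

If no point of $X^0$ is dead, it follows that $g$ and $g'$ are parallel, which is false. So some point is dead. The three walks of a link cannot all be accounted for by the at most two other points. Hence both $U_g$ and $U_{g'}$ contain a dead point. Any two dead points are joined in $G-S$ by two legs of a non-root arm. So $U_g$ meets $U_{g'}$, a contradiction.
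\end{proof}

\begin{lemma}\label{lem:notdeep}
For every test set $W$ we have $X\cap W\subset N_{\tau+\rho}(X^0)$.
\end{lemma}

\begin{proof}
Suppose that $a\in X\cap W$ and $d(a,X^0)>\tau+\rho$.

\smallskip
\emph{Case $q=2$.} Write $X^0=\{x,x'\}$. Every point of $X$ is within $R$ of $S$, so any which lies in $W$ is within $2R$ of $x$ or $x'$. Say $d(a,x)\le2R$. The ball $N_\tau(x)$ misses $N_\rho(X)$, so it meets at most one arm of $X$. Take two arms at $a$ which avoid it.

If some $c\in X$ is within $2R$ of $x'$, then one of these arms does not end at $c$. That arm stays far from $x'$, and hence inside $W$. But its other end is close to neither $x$ nor $x'$, which is impossible. If there is no such $c$, then both arms leave $W$ through $N_\tau(x')$. This ball misses $N_\rho(X)$, so it cannot meet two arms. Again we have a contradiction.

\smallskip
\emph{Case $q=3$.} We first claim that the points of $X^0\setminus N_{2\rho}(X)$ lie in a single component of $G-N_\rho(X)$. Suppose that two of them, $x$ and $x'$, are separated. Each arm of $X^0$ contains a walk from $x$ to $x'$ which stays far from the third point of $X^0$. This walk meets $N_\rho(a')$ for some $a'\in X$. That ball misses $N_\rho(X^0)$, so it lies in the component of the arm. Thus the three points of $X$ lie in the components of the three arms of $X^0$, one in each, and $N_\rho(X)$ misses $N_\rho(X^0)$.

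Each arm of $X$ must now meet $N_\rho(X^0)$. So the three points of $X^0$ lie in three different components of $G-N_\rho(X)$. It follows that each $a'\in X$ is within $\rho$ of two legs of its arm of $X^0$. Such a point is at least $\Lambda/10$ from $X^0$, and within $\rho$ of the core. Two points of $X$ therefore contradict Lemma~\ref{lem:one}. This proves the claim.

By the claim, there are two arms of $X$ whose components contain no point of $X^0\setminus N_{2\rho}(X)$. Let $b$ be the centre of one of them, and let $\pi$ be its leg to $a$. Let $x\in X^0$. If $x\in N_{2\rho}(X)$, then $x$ is close to a point of $X$ other than $a$, and so it is far from $\pi$. Otherwise every path from $x$ to $\pi$ meets $N_\rho(X)$. It then either passes a point of $X$ other than $a$, or has length at least $d(x,a)-\rho>\tau$. Hence $\pi$ avoids $N_\tau(X^0)$, and $d(b,X^0)\ge\Lambda/10$. In particular $b\in W$. The same holds for the second arm, contradicting Lemma~\ref{lem:one}.
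\end{proof}

Thus $X\subset\cA$, and $X$ satisfies (L1). No point of $X$ is a centre $o_g$, since $o_Z\notin\cA$ and every other $o_g$ lies in $\Delta$. So $X$ also satisfies (L2).

\subsection{Proof of Theorem~\ref{thm:A}}
Given a region, start with $m=0$. While $P$ has an $L$-fat $J$-minor, let $X$ be given by Lemma~\ref{lem:liftframe}. If $q=2$ and no anchor is far, stop and make a $J$-node, as described below. Otherwise add $X$ to the list, with a lobe $W$ from Lemma~\ref{lem:lobe}.

\smallskip
\emph{The loop is well defined and ends.} Let $q=3$. The core of a non-root arm lies in $W\setminus N_T(Y)$, so by \eqref{eq:bdry} it is either inside $D$ or outside $D\cup\partial D$. In the second case its centre is far from $\partial D$, and so must be $o_Z$. This applies to at most one arm, which proves (L3). If $\Delta$ did not grow, then $S\cap W\subset N_T(Y)$. The proof of Lemma~\ref{lem:one} would then apply to $W$, although $W$ contains the centres of two arms. So $\Delta$ grows.

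If $q=2$, then $W$ contains a point of $X\setminus X^0$. This point is within $R$ of a vertex of $S\cap W$ far from $Y$, so again $\Delta$ grows.

\smallskip
\emph{Ordinary nodes.} Suppose that the loop ends because $P$ has no $L$-fat $J$-minor. Make a node with bag $S$ and the current gates. By Lemma~\ref{lem:lift}, its torso is as required.

Each component $U$ of $\Delta$ becomes a child region, with anchors $Z(U)$. Let $i$ be as in Lemma~\ref{lem:comp}. We add the ancestor $(X_i^0,E)$, where $E$ is the component of $G-N_\rho(X_i^0)$ containing $U$. Condition (R1) follows from Lemma~\ref{lem:comp} and (L2), and (R3) follows from Lemma~\ref{lem:lobe}(b). The root arm of $X_i$ is disjoint from $E$. Prolonged to the anchors, it gives the link in (R4), by (L2).

\smallskip
\emph{$J$-nodes.} Suppose that $q=2$ and that every anchor is near $X$. Let $Y$ be obtained from $X$ by substituting the anchors, and take the bag $S'=S\cap N_T(Y)$. It contains $\partial D$. If there are two anchors, their tethers give a walk between them which avoids the $\rho$-balls about the other centres. By Proposition~\ref{prop:rigid}, they then form an edge of $J$.

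By (L1), the set $\Delta$ avoids $N_{T/2}(X)$. So each component $U$ of $D\setminus S'$ avoids $N_{T/2}(X)$, and $U\cup\partial U$ lies in a component $E$ of $G-N_\rho(X)$. This component touches only the ends of some edge $e=xy$. Let $Z(U)$ be the set of points of $Y$ within $T$ of $\partial U$. It consists of points representing $x$ or $y$. With $Z$ and the sets $Z(U)$ as gates, we have a $J$-node.

Make each $U$ a child region with the new ancestor $(\{x,y\},E)$. Condition (R1) follows from (L2), and the arms along an $x$--$y$ path in $J-e$ give the link. It remains to tether $Z(U)$, and we may assume that $|Z(U)|=2$ and $Z(U)\ne Z$.
\begin{itemize}
\item If $|Z|\le1$ or $Z\cap Z(U)=\emptyset$, restart as in Lemma~\ref{lem:lobe}, using the $x$--$y$ path in $J-e$ in place of the root arm. The resulting ranks are at most $2$.
\item Otherwise $Z=\{z,z'\}$, where $z$ represents $x$, say, and $z'$ represents a centre $x'\notin e$. Keep the tether of $z$. Tether $y$ with rank $1$ by following arms of $J-x$ to $x'$, then a geodesic to $z'$, and then $Q_{z'}$. This is valid because $E$ does not touch $x'$, so the new allowed set is far from $z'$.
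\end{itemize}

\smallskip
\emph{The recursion ends.} The bag of a $J$-node meets $D$, since it contains the centres which are far from the anchors. So its children are smaller than $D$. Suppose that an ordinary node has a child $U=D$.

If $q=3$, then $D\cup\partial D$ lies in one component of $G-N_\rho(X_i)$ and avoids $N_{T/4}(X_i)$. The centres of two arms of $X_i$ lie in other components, far from $X_i$. They are therefore far from $D\cup\partial D$, and both must be $o_Z$, which is absurd. If $q=2$, then some anchor is far from $X_i$. By \eqref{eq:closer}, the sum $\sum_{v\in\partial D}d(v,Z)$ strictly decreases. So the tree is finite.

\smallskip
Each bag contains the boundary of its region and the boundaries of all its child regions. Hence we have a tree-decomposition, in which the adhesion set above $U$ is $\partial U$. The set $Z(U)$ is a gate of the child, and it is equal or parallel to a gate of the parent. Thus this is a $(q,100T)$-decomposition. None of the constants depends on $G$ or on $\ell$. \qed

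\section{Gluing the pieces}\label{sec:glue}

\subsection{Threads}
A vertex of $G$ may lie in arbitrarily many bags. After gluing models of the torsos, we must bring all of its copies close together.

Let $F$ be a graph with a map $\beta:V(F)\to V(G)$. A path of $F$ is \emph{$M$-short} if it has at most $M$ edges and its image under $\beta$ has diameter at most $M$. When we contract a set, we give it the image of any of its vertices.

Suppose $V(F)$ is partitioned into sets $V_t$ indexed by a rooted tree. Suppose each non-root node $t$ has a clique $A_t\subset V_t$ of at most $q$ \emph{entries}. Each entry $a$ has a neighbour $a^-$ in the part of the parent, with $d(\beta a,\beta a^-)\le M$. We assume that these neighbours, which need not be distinct, form a clique. An \emph{$M$-thread} is a sequence of entries $a_i\in A_{t_i}$, where $t_{i+1}$ is a child of $t_i$, such that
\begin{itemize}
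\item its image under $\beta$ has diameter at most $M$, and
\item $a_i$ is joined to $a_{i+1}^-$ by an $M$-short path in $V_{t_i}$.
\end{itemize}

\begin{lemma}\label{lem:thread}
There is $M'=M'(q,M)$ such that we can contract disjoint connected subsets of $F$, each with image of diameter at most $M'$, so that the ends of every $M$-thread are joined by an $M'$-short path.
\end{lemma}

\begin{proof}
We induct on $q$. For $a\in A_t$, let $B(a)$ be the set of vertices reached from $a$ by $M$-short paths in $V_t$. Call $t$ \emph{wide} if the sets $B(a)$ with $a\in A_t$ are disjoint. Suppose that $t$ and its parent are wide, that $a\in A_t$, and that $a^-\in B(a')$ for an entry $a'$ of the parent. Then call $a'$ the \emph{predecessor} of $a$.

Working down the tree, give each entry of a wide node a \emph{leader}. If $a$ has a predecessor whose leader $a^*$ satisfies $d(\beta a,\beta a^*)\le M$, then $a^*$ is also the leader of $a$. Otherwise $a$ is its own leader. For each leader, contract the union of the sets $B(a)$ over the entries $a$ which it leads. These unions are disjoint and connected, and their images have diameter at most $4M$.

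Consider a thread all of whose nodes are wide. Each of its entries is the predecessor of the next. Once one of them is its own leader, it leads all the later ones. So the thread lies in at most two contracted sets, and these are adjacent. If $q=1$ then every node is wide, and we are done.

Otherwise, merge each wide node into its parent. Every remaining non-root node has two entries $a,a'$ with $d(\beta a,\beta a')\le2M$. Remove $a'$ from its list of entries. Given an old thread, keep only its entries at these nodes, and replace each such $a'$ by $a$. Using the clique edges between $a,a'$ and between their neighbours in the parent, we obtain an $M_1$-thread, where $M_1$ depends only on $M$. Its ends are joined to those of the old thread by $M_1$-short paths. Now apply the induction hypothesis.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $G$ be connected, with a tree-decomposition $(S_t)$. Suppose that for each node we have a graph $F_t$ and maps $\alpha_t:S_t\to V(F_t)$ and $\beta:V(F_t)\to V(G)$, such that:
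\begin{enumerate}
\item $d(v,\beta\alpha_tv)\le M$ for all $v\in S_t$;
\item if $u,v\in S_t$ are adjacent, then $\alpha_tu$ and $\alpha_tv$ are joined by an $M$-short path;
\item for each edge $st$ of the tree there are cliques of size at most $q$ in $F_s$ and $F_t$, and a bijection $a\mapsto a'$ between them with $d(\beta a,\beta a')\le M$. For each $v\in S_s\cap S_t$ there is an $a$ such that $M$-short paths join $\alpha_sv$ to $a$, and $\alpha_tv$ to $a'$.
\end{enumerate}
Let $F$ be the disjoint union of the $F_t$, with all the edges $aa'$ added. Then $G$ is $M'$-quasi-isometric to a minor of $F$, where $M'$ depends only on $q$ and $M$.
\end{proposition}

\begin{proof}
Root the tree, and let $\varphi(v)=\alpha_t(v)$, where $t$ is the highest node whose bag contains $v$. Along any descending path of bags containing $v$, the entries given by (3) form a $10M$-thread. Contract as in Lemma~\ref{lem:thread}. Now each $\alpha_s(v)$ is joined to $\varphi(v)$ by a uniformly short path. By (2), so are $\varphi(u)$ and $\varphi(v)$ for every edge $uv$ of $G$.

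Keep one such path for each edge of $G$, and delete everything else. Then $\varphi$ is Lipschitz and coarsely surjective, $\beta$ is Lipschitz, and $\beta\varphi$ is close to the identity, all with uniform constants.
\end{proof}

The graph $F$ is a clique-sum, of order at most $q$, of the $F_t$ and planar graphs $K_j\,\square\,K_2$ with $j\le q\le 3$. So if the $F_t$ have no $K_5$-minor, then neither does $F$. If $q\le2$, the same holds for $K_{3,3}$-minors and for planarity.

\subsection{From torsos to cliques}

\begin{lemma}\label{lem:local}
For all $T$ and $M$ there is $\ell_0$, and for all $\ell\ge\ell_0$ there is $M'$, such that the following holds. Take a $(q,T)$-decomposition of $G$. Suppose that each node $t$ is a $J$-node, or has an $\ell$-torso which is $M$-quasi-isometric to a graph $F_t^0$.

Then the hypotheses of Proposition~\ref{prop:glue} hold with constant $M'$. We may take $F_t=J$ at a $J$-node. At the other nodes, $F_t$ is a minor of $F_t^0$ if $q=2$, and $F_t$ is planar if $F_t^0$ is.
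\end{lemma}

\begin{proof}
At a $J$-node, let $\alpha_t$ send each vertex to the nearest point of $Y$, and let $\beta$ be the inclusion of $Y$.

Otherwise let $\varphi:P\to F_t^0$ be the quasi-isometry, and send each edge of $P$ to a path of length at most $2M$. Choose $M\ll M_1\ll\ell_0$. Let $V_t$ be the $M_1$-neighbourhood of the image of the real vertices. Put $\alpha_t=\varphi$. For $f\in V_t$, let $\beta(f)$ be a real vertex whose image is within $M_1$ of $f$. Real vertices at $P$-distance less than $\ell$ are joined by geodesics through real vertices. So (1) and (2) hold in $F_t^0[V_t]$.

For each gate $g$ of size at least two, start at the hub, or at the midpoint of its path. Follow the image of each branch towards $y\in g$ until it first meets $V_t$, at a vertex $f_y$. All vertices visited are close to images of points of the branch which are far from every real vertex. Hence the walks for different gates are disjoint, and the vertices $f_y$ of one gate are distinct. Each $f_y$ is joined to $\varphi(y)$ by a uniformly short path in $V_t$. For a gate $\{y\}$, put $f_y=\varphi(y)$.

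Use these walks to add to $F_t^0[V_t]$ an edge for each gate of size two, and a new vertex of degree three for each gate of size three. The result is a minor of $F_t^0$. Replace each new vertex by a triangle on its neighbours, which preserves planarity. This defines $F_t$, and the cliques $\{f_y:y\in g\}$ satisfy (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Assume the coarse Kuratowski conjecture. In each part of Theorem~\ref{thm:A} the constants $T$ and $L$ do not depend on $\ell$. So we may first find the quasi-isometry constant $M$ for the torsos, and then choose $\ell$ as in Lemma~\ref{lem:local}.

By Theorem~\ref{thm:A}(iii), Lemma~\ref{lem:local} and Proposition~\ref{prop:glue}, a graph with no $K$-fat $K_{3,3}$-minor is uniformly quasi-isometric to a minor of a clique-sum, of order at most two, of planar graphs and copies of $K_5$. Such a graph has no $K_{3,3}$-minor. This proves $\FM(K_{3,3})$.

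In the same way, Theorem~\ref{thm:A}(ii) shows that graphs with no $K$-fat $K_5$- or $V_8$-minor are uniformly quasi-isometric to graphs with no $K_5$-minor. Apply this to the torsos given by Theorem~\ref{thm:A}(i), and glue once more. Since $V_8$ has no $K_5$-minor, we obtain $\FM(K_5)$.

Finally, assume $\FM(K_{3,3})$, and let $G$ have no $K$-fat $K_5$- or $K_{3,3}$-minor. Then $G$ is uniformly quasi-isometric to a finite connected graph $G'$ with no $K_{3,3}$-minor. Fat minors transfer under quasi-isometries, so $G'$ has no $K'$-fat $K_5$-minor, where $K'$ depends only on $K$.

By Hall's theorem \cite{Hall}, decomposing the blocks of $G'$ along $2$-cuts gives a tree-decomposition of adhesion at most two whose torsos, in the usual sense, are planar or $K_5$. If the torso at $t$ is $K_5$, then any two vertices of its bag are adjacent, or form the neighbourhood of a component of $G'-S_t$. If these five vertices were pairwise more than $10K'$ apart, then the $K'$-balls around them would be the branch sets of a $K'$-fat $K_5$-minor. So two of them, $x$ and $x'$, are within $10K'$.

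For such a node, let $F_t$ be the complete graph on $S_t\setminus\{x'\}$ with $x'$ attached as a leaf at $x$. Let $\alpha_t$ send $x'$ to $x$ and fix the other vertices. Represent an adhesion set by its image under $\alpha_t$, except that $\{x,x'\}$ represents itself. At every other node, let $F_t$ be the torso. With $\beta$ the inclusion, Proposition~\ref{prop:glue} applies with $q=2$ and with every $F_t$ planar. So $G'$, and hence $G$, is uniformly quasi-isometric to a planar graph. \qed

\end{document}
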